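# Detecting the first of N change-points in correlated Wiener channels: the minimax delay up to o(1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a vanishing error, the optimal Lorden delay for detecting the first of $N$ change-points in Brownian channels, for all positive drifts and every nonsingular correlation matrix. The expansion contains a $\log\log\gamma$ term governed by the longest chain of least informative sets of channels. Zhang, Rodosthenous and Hadjiliadis stated that the minimum of $N$ CUSUM rules is within $(2/\mu_*^2)\log k$ of optimal under any correlation, where $k$ channels have the smallest drift $\mu_*$. We show that the exact limiting gap is $(2/\mu_*^2)\log(k/k_0)$, where $k_0$ of those channels are uncorrelated with all others. The gap therefore vanishes under independence, while the earlier statement fails when $k_0=0$. Against unknown stochastic correlations and partially known drifts, we prove that the rule is minimax up to $o(1)$.

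## 1. Introduction

### 1.1 The problem

We observe
$$\xi^i_t=\mu_i(t-s_i)^++w^i_t,\qquad i=1,\dots,N.$$
The drifts $\mu_i>0$ are known. The $w^i$ are standard Brownian motions with a constant nonsingular correlation matrix $\Sigma$. Theorem 3 relaxes both assumptions.

A *scenario* is a vector $s\in[0,\infty]^N$ with $\nu=\nu(s):=\min_i s_i<\infty$. Write $P_s,E_s$ for its law and expectation, $P,E$ for those with no change, and $(\mathcal F_t)$ for the right-continuous filtration of the observations. For stopping rules $T$, put
$$J(T)=\sup_s\operatorname{ess\,sup}E_s[(T-\nu)^+\mid\mathcal F_\nu],\qquad J^*(\gamma)=\inf\{J(T):ET\ge\gamma\}.$$
A family of rules with $ET\ge\gamma$ is *first-*, *second-* or *third-order optimal* if, as $\gamma\to\infty$, respectively $J/J^*\to1$, $J-J^*=O(1)$ or $J-J^*\to0$.

Let $u^i_t=\mu_i\xi^i_t-\mu_i^2t/2$, $y^i_t=u^i_t-\min_{v\le t}u^i_v$ and $T^i=\inf\{t:y^i_t\ge h_i\}$. The *$N$-CUSUM rule* is $T_\hbar=\min_iT^i$. Call channel $i$ *weakest* if $\mu_i=\mu_*:=\min_j\mu_j$, and let $k$ be the number of weakest channels.

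### 1.2 Previous results

For $N=1$, Shiryaev [10] and Beibel [1] proved that CUSUM is exactly optimal. This gives
$$J^*(\gamma)=\frac2{\mu^2}\Big(\log\frac{\mu^2\gamma}2-1\Big)+o(1).\tag{1}$$
For independent channels, Hadjiliadis, Zhang and Poor [6] proved second-order optimality of $T_\hbar$, leaving a gap of $(2/\mu^2)\log N$ for equal drifts. Coupled drifts are treated in [12]. Zhang, Rodosthenous and Hadjiliadis [13, Theorems 4.1 and 4.2] state that, for every predictable nonsingular correlation,
$$\limsup_{\gamma\to\infty}\,[J(T_\hbar)-J^*(\gamma)]\le\frac2{\mu_*^2}\log k.\tag{2}$$
Their Theorem 4.3 gives a larger constant when the drifts are only known to lie in intervals.

Among related results, Fellouris and Sokolov [4] prove second-order optimality for possibly correlated sensors when all affected sensors change simultaneously. First-order optimality for changes with several phases is proved in [9, 14]. Third-order minimax results for one-sided tests with finitely many alternatives appear in [5]. A $\log\log\gamma$ term caused by an unknown continuous parameter appears in [11]. I know of no earlier determination of $J^*$ up to $o(1)$ even for two independent channels with equal drifts.

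**Statement (2) is false in general.** Take $N=2$, $\mu_1=\mu_2=\mu$ and correlation $-3/4$. Then $\sqrt2(\xi^1+\xi^2)$ is a standard Brownian motion before $\nu$ and has drift at least $\sqrt2\mu$ afterwards. A single CUSUM on this process has delay $\sim\mu^{-2}\log\gamma$, which is half the delay of $T_\hbar$.

The error is in the lower bound [13, Proposition 3.6]. Its proof takes a function of an arbitrary rule $T$ outside a conditional expectation given the past and the path of channel 1. But $T$ may also depend on the future of the other channels. The upper bounds in [13, Propositions 3.1–3.3] are unaffected.

### 1.3 New results

For $A\subseteq\{1,\dots,N\}$, let $\mu_A=(\mu_i1_{\{i\in A\}})_i$ and put
$$I_A=\tfrac12\mu_A^\top\Sigma^{-1}\mu_A,\qquad I=\min_{A\ne\emptyset}I_A .$$
Call $A$ *critical* if $I_A=I$. Let $m$ be the largest length of a chain $A_1\subsetneq\dots\subsetneq A_m$ of critical sets, and let $\mathcal C$ be the set of chains of this length. Put $A_0=\emptyset$, and call the pairs $(A_{j-1},A_j)$ in these chains *links*. No critical set lies strictly between the two sets of a link.

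For a link $(A,B)$ and an integer $H\ge1$, let $\mathcal S_H(A,B)$ consist of the scenarios with $s_i=0$ on $A$, $s_i\in[0,H]$ on $B\setminus A$, and $s_i=\infty$ off $B$. Call a positive functional $Y$ of $(\xi_t)_{t\le H}$ *admissible* if
$$E_s[\log Y\mid\mathcal F_\nu]\ge I(H-\nu)\quad\text{a.s., for all }s\in\mathcal S_H(A,B).$$
Note that $\nu=0$ when $A\neq\emptyset$. Define
$$\kappa_H(A,B)=\inf_{Y\text{ admissible}}EY,\qquad \kappa(A,B)=\liminf_{H\to\infty}\frac{\kappa_H(A,B)}H,$$
$$K=\frac1{(m-1)!}\sum_{\mathcal C}\prod_{j=1}^m\kappa(A_{j-1},A_j).$$
Let $\gamma_{\rm E}$ denote Euler's constant.

**Theorem 1.** *(a) For all $N$, $\mu$ and $\Sigma$, we have $0<K<\infty$ and*
$$J^*(\gamma)=\frac1I\Big[\log\gamma+(m-1)\log\frac{\log\gamma}{I}+\log K\Big]+o(1).$$
*(b) Every link satisfies*
$$\kappa(\emptyset,B)\ge I/e,\qquad \kappa(A,B)\ge I_{B\setminus A}\,e^{-1-\gamma_{\rm E}}\quad(A\ne\emptyset),$$
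*with equality whenever the link adds a single channel.*

**Examples.** Take $N\ge2$, equal drifts $\mu$, and all correlations equal to $\rho>-1/(N-1)$. Then
$$I_A=\frac{\mu^2}{2(1-\rho)}\Big(|A|-\frac{\rho|A|^2}{1+(N-1)\rho}\Big).$$
For $\rho<1/2$ only the singletons are critical, so $IJ^*=\log(NI\gamma)-1+o(1)$. For $\rho>1/2$ only the full set is critical. At $\rho=1/2$ both kinds are critical and $m=2$. In particular, for $N=2$ and $\rho=1/2$,
$$J^*(\gamma)=\frac3{2\mu^2}\Big[\log\gamma+\log\log\gamma+\log\frac{4\mu^2}3-2-\gamma_{\rm E}\Big]+o(1).$$
The extreme value $m=N$ occurs for $\mu_i=i^{-1/2}$ and $\Sigma_{ij}=\sqrt{i/j}$, $i\le j$. There $2I_A=\sum_{i=1}^N(1_A(i)-1_A(i-1))^2$, so the critical sets are $\{j,\dots,N\}$.

The next result replaces (2) by an exact answer. Let $\psi(x)=e^x-x-1$. Call thresholds *balanced* if $ET_\hbar\ge\gamma$, the value $\psi(-h_i)/\mu_i^2$ does not depend on $i$, and $h_i=\log(k\mu_*^2\gamma/2)+o(1)$ for the weakest channels. The thresholds in [13, Theorems 4.1 and 4.2] are balanced.

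**Theorem 2.** *Let $k_0$ be the number of weakest channels $i$ with $\Sigma_{ij}=0$ for all $j\ne i$.*

*(a) If $k_0\ge1$, then for balanced thresholds*
$$J^*(\gamma)=\frac2{\mu_*^2}\Big(\log\frac{k_0\mu_*^2\gamma}2-1\Big)+o(1),\qquad J(T_\hbar)-J^*(\gamma)\to\frac2{\mu_*^2}\log\frac k{k_0}.$$
*In particular, under independence $T_\hbar$ is third-order optimal for every $k$.*

*(b) If $k_0=0$, then for any thresholds with $ET_\hbar\ge\gamma$,*
$$\liminf_{\gamma\to\infty} J(T_\hbar)/J^*(\gamma)\ge2I/\mu_*^2>1.$$

Robustness does hold in the minimax sense, and with no gap. A *model* now allows arbitrary true drifts $\mu_i'\ge\mu_i$. It requires only that, under each scenario and under no change, every $w^i$ be a standard Brownian motion in a common filtration. This includes the stochastic correlations and partial drift information of [13].

**Theorem 3.** *Let $\mathfrak M$ be any class of models containing the one with independent noises and $\mu'=\mu$. Then*
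$$\inf\Big\{\sup_{\mathfrak M}J(T):\ \inf_{\mathfrak M}ET\ge\gamma\Big\}=\frac2{\mu_*^2}\Big(\log\frac{k\mu_*^2\gamma}2-1\Big)+o(1).$$
*An $N$-CUSUM rule whose thresholds depend only on $\mu$ and $\gamma$ attains this value up to $o(1)$.*

I do not obtain a closed form for $\kappa$ when a link adds several channels. Nor do I obtain an expansion for an individual time-varying correlation.

The proofs use Lorden's construction of rules from one-sided tests [8], Lai's choice of a window with small false-alarm probability [7], and geometric weights on transient phases as in [14]. The definition of $\kappa_H$ is modelled on minimax redundancy in universal coding [2].

## 2. Preliminaries

Put $X=\Sigma^{-1/2}\xi$ and $\theta_A=\Sigma^{-1/2}\mu_A$, so that $I_A=|\theta_A|^2/2$. Let $A_s(t)=\{i:s_i\le t\}$ and $\theta^s(t)=\theta_{A_s(t)}$. Under $P_s$, the process $W=X-\int_0^\cdot\theta^s\,dt$ is a standard Brownian motion in $\mathbb R^N$.

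Let $L^s_t$ be the density of $P_s$ with respect to $P$ on $\mathcal F_t$, and put
$$L^A_{u,t}=\exp\{\theta_A\cdot(X_t-X_u)-I_A(t-u)\},\qquad V_s(t)=\int_0^t(I_{A_s(u)}-I)^+du .$$
For $t\ge\nu$,
$$\log L^s_t=\Gamma_t+V_s(t),\qquad \Gamma_t:=I(t-\nu)+\int_\nu^t\theta^s\cdot dW.\tag{3}$$
Put $\bar I=\max_AI_A$ and $c_0=N\bar I$. Fix $\delta>0$ with $I_A\ge I+\delta$ for every nonempty noncritical $A$.

**Rounding.** Let $n=\lceil s\rceil$, taken coordinatewise. The sets $A_n(t)$ and $A_s(t)$ differ for a total time of at most $N$. Hence $|V_n-V_s|\le c_0$, and
$$\log L^n_t-\log L^s_t=\int_\nu^t(\theta^n-\theta^s)\cdot dW-\frac12\int_\nu^t|\theta^n-\theta^s|^2du,\qquad \frac12\int_\nu^\infty|\theta^n-\theta^s|^2du\le c_0.\tag{4}$$

**Entropy inequality.** Let $\sigma\le\tau$ be bounded stopping times, and let $Y>0$ be $\mathcal F_\tau$-measurable and $P$-integrable. Jensen's inequality applied to $YL^s_\sigma/L^s_\tau$ gives
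$$E_s[\log Y\mid\mathcal F_\sigma]\le\log E[Y\mid\mathcal F_\sigma]+E_s\Big[\int_\sigma^\tau I_{A_s(t)}dt\Bigm|\mathcal F_\sigma\Big].\tag{5}$$

**Scales.** Throughout,
$$D=I^{-1}\log\gamma,\qquad g=D^{3/4}.$$
A quantity is *negligible* if it is $O(D^{-p})$ for every $p$, uniformly in the scenario, the history and the rule.

By (3) and (4), under $P_s$ and given $\mathcal F_\nu$, the variable $\log L^{\lceil s\rceil}_{\nu+D+g}$ is Gaussian with mean at least $\log\gamma+Ig-c_0$ and variance $O(D)$. Therefore
$$P_s\big(\log L^{\lceil s\rceil}_{\nu+D+g}<\log\gamma+\sqrt D\bigm|\mathcal F_\nu\big)\text{ is negligible.}\tag{6}$$

**Lemma 4.** *For every link, $\kappa<\infty$. For each $H$ there is an admissible $Y$ with $\log Y$ bounded and $EY\le\kappa_H+2$.*

*Proof.* Take $Y=e^{2c_0}\sum_ne^{-V_n(H)}L^n_H$, summed over the integer scenarios in $\mathcal S_H(A,B)$. Keeping only the term $n=\lceil s\rceil$ and using (3) and (4) shows that $Y$ is admissible. No critical set lies strictly between $A$ and $B$, so
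$$V_n(H)\ge\delta\big(\max_{B\setminus A}n_i-\min_{B\setminus A}n_i\big).$$
Hence $EY=O(H)$, and $\kappa<\infty$.

Next, adding 1 to a nearly optimal functional gives an admissible $Y\ge1$ with $EY<\kappa_H+2$. Take $b>\max(EY,e^{IH})$. Let $\sigma$ be the time at which the continuous martingale $E[Y\mid\mathcal F_t]$ first reaches $b$, capped at $H$. Then $Y'=E[Y\mid\mathcal F_\sigma]$ lies in $[1,b]$, and $EY'=EY$.

Fix $s$ and put $q=P_s(Y'=b\mid\mathcal F_\nu)$. Where $q\ge IH/\log b$, we have $E_s[\log Y'\mid\mathcal F_\nu]\ge IH$. Elsewhere $q<1$, so $\sigma\ge\nu$, and (5) gives
$$E_s[\log Y'\mid\mathcal F_\nu]\ge I(H-\nu)-\bar IHq .$$
Thus $Y'\exp(\bar IIH^2/\log b)$ is admissible. Take $b$ large. ∎

Sections 3 and 4 prove, without assuming $K>0$, that
$$\lim_{\gamma\to\infty}\frac{e^{IJ^*(\gamma)}}{\gamma D^{m-1}}=K.\tag{7}$$
Section 5 proves Theorem 1(b). That gives $K>0$, and Theorem 1(a) then follows from (7).

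## 3. The upper bound in (7)

### 3.1 The rule

Fix $\varepsilon>0$ and a large integer $\ell$, chosen in §3.2. By Lemma 4, for each link we can fix an integer $H>\ell$ and an admissible $Y$ with bounded logarithm such that
$$EY\le(\kappa+\varepsilon)(H-\ell).$$
These choices do not depend on $\gamma$. Let $H^*$ be the largest such $H$. Let $K_\varepsilon$ be $K$ with each $\kappa$ replaced by $\kappa+\varepsilon$, and set
$$h=\log\big(\gamma D^{m-1}(K_\varepsilon+\varepsilon)\big).$$

A *lattice scenario* $n$ is one whose finite coordinates are integers not exceeding $\nu(n)+D+2g$. Call it *regular* if, during $[\nu(n),\nu(n)+D-2g]$, the path $A_n(\cdot)$ spends time at least $g$ in each of $m$ distinct critical sets, and total time at most $\ell-1$ in noncritical sets.

Let $T$ be the first time at which any of the following tests stops.

1. For each lattice scenario $n$, a test starts at $\nu(n)$ and stops when $\log L^n_t\ge h+N\log D$.

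2. For each irregular lattice scenario $n$ whose final set $\{i:n_i<\infty\}$ is critical, a test starts at $\nu(n)$ and stops when $\log L^n_t\ge h+V_n(\infty)-2c_0$.

3. Take a chain in $\mathcal C$, and let $H_j,Y_j$ be the choices for its links. Take $a_j\in(H_j-\ell)\mathbb N_0$ with $a_j+H_j\le a_{j+1}$ and $a_m\le a_1+D$. Evaluate $Y_j$ on the increments of $\xi$ over the block $[a_j,a_j+H_j]$. A test starts at $a_1$ and stops at the first $t\ge a_m+H_m$ with $S_t\ge e^h$, where
$$S_t=\prod_{j=1}^mY_j\cdot\prod_{j<m}L^{A_j}_{a_j+H_j,\,a_{j+1}}\cdot L^{A_m}_{a_m+H_m,\,t}.$$

Each test uses only increments after its start. Finitely many tests start in any bounded interval.

### 3.2 False alarms

We bound the $P$-probability that each test ever stops by the maximal inequality for nonnegative martingales.

*Type 1.* There are $O(D^{N-1})$ tests with a given start. Their total probability is $O(e^{-h}/D)$.

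*Type 2.* For a given start, the total probability is at most $e^{2c_0-h}\sum_ne^{-V_n(\infty)}$. A scenario is specified by the sequence of sets it visits, for which there are finitely many choices, and the integer durations of its nonfinal phases. At most $m-1$ nonfinal phases are critical, and each lasts at most $2D$. If the noncritical phases have total duration $d$, then $e^{-V_n(\infty)}\le e^{-\delta d}$.

The terms with $d\ge\ell$ therefore sum to at most $Ce^{-\delta\ell/2}D^{m-1}$, where $C$ depends only on $N$ and $\delta$. If $d<\ell$, irregularity forces one of the following:

- fewer than $m$ critical sets are visited;
- some nonfinal critical phase is shorter than $g$;
- the final phase begins between $\nu(n)+D-3g$ and $\nu(n)+D+2g$.

For $m\ge2$, each case covers $O(gD^{m-2})=o(D^{m-1})$ scenarios. For $m=1$, none occurs when $D$ is large. Choose $\ell$ so that $Ce^{2c_0-\delta\ell/2}\le\varepsilon/2$.

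*Type 3.* Each test stops with probability at most $e^{-h}\prod_jEY_j$. For a given chain and a given $a_1$, the number of tests is at most
$$(1+o(1))\frac{D^{m-1}}{(m-1)!}\prod_{j\ge2}(H_j-\ell)^{-1}.$$
There are at most $(t+H^*)/(H_1-\ell)$ choices of $a_1\le t$.

Altogether, the tests starting in $[0,t]$ have total stopping probability at most $\lambda(t+H^*)$, where
$$\lambda=e^{-h}D^{m-1}\big(K_\varepsilon+\varepsilon/2+o(1)\big).$$
Suppose $ET<\infty$, since otherwise the constraint holds trivially. Sum over all tests $\tau$, with start times $a(\tau)$, and use independence of increments:
$$1\le\sum_\tau P(T\ge a(\tau))\,P(\tau<\infty)\le\lambda(ET+H^*).$$
By the choice of $h$, this gives $ET\ge\gamma$ for large $\gamma$.

### 3.3 Delay

We show that $IJ(T)\le h+o(1)$. Fix $s$. In this subsection, $\mathbf P$ and $\mathbf E$ denote $P_s$ and $E_s$ given $\mathcal F_\nu$. All estimates are uniform in $s$ and the history.

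**Step 1: removing late change-points.** For $t\ge\nu$, the increments after $t$ follow the scenario $(s_i\vee t)_i$. Replace its coordinates exceeding $t+D+g$ by $\infty$ and round up. The result is a lattice scenario. By (6), its type 1 test stops by time $t+D+g$, except with negligible probability given $\mathcal F_t$.

Iterating over consecutive intervals of length $D+g$ gives $\mathbf E(T-\nu-D-g)^+=o(1)$. We may therefore assume that every finite $s_i$ is at most $\nu+D+g$. Then $n=\lceil s\rceil$ is a lattice scenario.

**Step 2: a comparison time.** Put $t_0=\nu+D-g$. We construct a continuous adapted process $(R_t)_{t\ge t_0}$ such that, with
$$Z=\Gamma+R,\qquad\zeta=\inf\{t\ge t_0:Z_t\ge h\},$$
the following hold:

- (i) $\mathbf ER_\tau\ge0$ for all bounded stopping times $\tau\ge t_0$.
- (ii) $\Xi:=\sup_t|R_t|+\sup_t|\log L^n_t-\log L^s_t|$ satisfies $\mathbf E\,\Xi^4=O(1)$.
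- (iii) If $A_n(\zeta)=A_s(\zeta)$ and this set is critical, then $T\le\zeta$.

The second supremum in (ii) is controlled by (4).

*Suppose $n$ is irregular.* Put $R_t=\log L^n_t-\log L^s_t+c_0$. Properties (i) and (ii) follow from (4).

For (iii), obtain $n'$ from $n$ by replacing the coordinates exceeding $\zeta$ by $\infty$. Its final set is critical. It is irregular because $\zeta\ge\nu(n)+D-2g$. Moreover,
$$\log L^{n'}_\zeta=\log L^n_\zeta\ge h+V_s(\zeta)-c_0\ge h+V_{n'}(\infty)-2c_0 .$$
So the type 2 test for $n'$ has stopped by time $\zeta$.

*Suppose $n$ is regular.* Its critical sets form a chain in $\mathcal C$. For each $j$, the times $s_i$ with $i\in A_j\setminus A_{j-1}$ lie in an interval of length $\ell$. These groups are at least $g-1$ apart, and any remaining change-points come at least $g-1$ after the last group.

Let $a_j$ be the last point of $(H_j-\ell)\mathbb N_0$ not exceeding the first time in group $j$. The block $[a_j,a_j+H_j]$ contains that group. For large $D$, it contains no other change-point, the blocks define a type 3 test, and $a_m+H_m\le t_0$. Let $R$ be constant in time, with value
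$$R=\sum_{j=1}^m\big[\log Y_j-(\Gamma_{a_j+H_j}-\Gamma_{a_j\vee\nu})\big].$$
Admissibility gives (i). Boundedness of $\log Y_j$ and of the block lengths gives (ii).

By (3), $Z_t=\log S_t$ for $t\ge t_0$ as long as $A_s(t)=A_m$. No critical set strictly contains $A_m$, so (iii) holds.

**Step 3: the mean of $\zeta$.** Write $Z_{t_0}-h=U-x$, where $x=h-I(D-g)\ge Ig/2$ and $\mathbf EU^4=O(D^2)$. Then
$$\mathbf P(\zeta=t_0)=O(D^{-1}),\qquad \mathbf E(Z_{t_0}-h)^+\le\mathbf EU^4/x^3=O(D^{-1/4}).$$
For $t\ge t_0$ we have $Z_{\zeta\wedge t}\le h\vee Z_{t_0}$. Optional stopping, (i) and monotone convergence give
$$I\,\mathbf E(\zeta-\nu)\le h+o(1).\tag{8}$$

**Step 4: $T$ rarely exceeds $\zeta$.** Put $b=D^{1/4}$ and fix $u\ge t_0$. If $\zeta>t_0$, then $Z_\zeta=h$. If also $\zeta\in[u,u+b]$, then one of the following holds:
$$\Xi>b,\qquad \sup_{0\le v\le b}|\Gamma_{u+v}-\Gamma_u|>(I+1)b,\qquad |\Gamma_u-h|\le(I+2)b .$$
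The first two events have probability $O(1/b)$. The third has probability $O(b/\sqrt D)$, because $\Gamma_u$ is Gaussian with variance at least $2I(D-g)$.

Consequently, outside an event of probability $O(D^{-1/4})$,
$$\zeta\notin\bigcup_i[s_i,s_i+b]\qquad\text{and}\qquad\Xi\le\delta b/2 .$$
When these hold, $A_s$ is constant on $[\zeta-b,\zeta]$ and equals $A_n(\zeta)$. If this set is critical, (iii) gives $T\le\zeta$. Otherwise $V_s(\zeta)\ge\delta b$, and
$$\log L^n_\zeta\ge h+\delta b-\Xi\ge h+N\log D,$$
so a type 1 test has stopped. Thus $\mathbf P(T>\zeta)=O(D^{-1/4})$.

In every case $\log L^n_\zeta\ge h-\Xi$. Apply optional stopping from time $\zeta$ to the type 1 test for $n$, using (3) and (4). With (ii) and Cauchy–Schwarz, this gives
$$I\,\mathbf E(T-\zeta)^+\le\mathbf E\big[(N\log D+\Xi+c_0)1_{\{T>\zeta\}}\big]=o(1).$$
Together with (8), we obtain $IJ(T)\le h+o(1)$. Letting $\varepsilon\downarrow0$ proves the upper bound in (7). ∎

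## 4. The lower bound in (7)

We find disjoint false-alarm events, one for each chain and each approximate location of its change-points. The next lemma will bound their probabilities from below. It allows an initial $\sigma$-field $\mathcal F_0$ that is independent of the noise.

**Lemma 5.** *Let $(A_{j-1},A_j)$, $1\le j\le p$, be links with $A_0=\emptyset$. Let $[a_j,a_j+H]$ be disjoint blocks in increasing order. Let $\mathcal S$ consist of the scenarios with $s_i$ in block $j$ for $i\in A_j\setminus A_{j-1}$, and $s_i=\infty$ off $A_p$.*

*Suppose that $Y$ is $\mathcal F_{a_p+H}$-measurable, $P$-integrable and bounded below by a positive constant, and that*
$$E_s[\log Y\mid\mathcal F_\nu]\ge I(a_p+H-\nu)\qquad\text{for all }s\in\mathcal S.$$
*Then $EY\ge\prod_{j=1}^p\kappa_H(A_{j-1},A_j)$.*

*Proof.* Write $Y=Y(\omega,x)$, where $\omega$ is the history up to $a_p$ and $x$ is the path of increments on the last block. These are independent under $P$ and under every $P_s$.

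If $p=1$, Jensen's inequality shows that $\int Y(\omega,\cdot)P(d\omega)$ is admissible, and the claim follows.

Let $p\ge2$. We may assume $\kappa_H(A_{p-1},A_p)>0$. Put $Y'=E[Y\mid\mathcal F_{a_p}]$. Fix a scenario $s'$ for the first $p-1$ links and an event $F\in\mathcal F_{\nu(s')}$ of positive probability. Let $Q$ be the law of $\omega$ under $P_{s'}(\cdot\mid F)$, and define
$$\tilde Y(x)=\int\frac{Y(\omega,x)}{Y'(\omega)}\,Q(d\omega).$$
Then $E\tilde Y=1$.

Each $u\in\mathcal S_H(A_{p-1},A_p)$, placed on the last block, extends $s'$ to a scenario in $\mathcal S$ with the same $\nu$. Jensen's inequality and the hypothesis give
$$E_u\log\tilde Y\ge IH+I(a_p-\nu)-E_Q\log Y'.$$
So $\tilde Y\exp\{E_Q\log Y'-I(a_p-\nu)\}$ is admissible, and its mean is at least $\kappa_H(A_{p-1},A_p)$. Since $F$ was arbitrary,
$$E_{s'}[\log Y'\mid\mathcal F_\nu]\ge I(a_p-\nu)+\log\kappa_H(A_{p-1},A_p).$$
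Now apply (5) on $[a_{p-1}+H,a_p]$, where $I_{A_{s'}(t)}=I$. It shows that
$$E[Y\mid\mathcal F_{a_{p-1}+H}]\big/\kappa_H(A_{p-1},A_p)$$
satisfies the hypothesis for $p-1$ links. Induction finishes the proof. ∎

Let $T$ be any rule with $ET\ge\gamma$ and $J:=J(T)<\infty$. Put
$$\Theta=D\log D,\qquad r=D^{0.6},\qquad H=\lfloor D^{0.7}\rfloor .$$
Thus $\sqrt\Theta\ll r\ll H\ll g\ll D\ll\Theta$.

**Step 1: a window with few false alarms.** There is $a\in\Theta\mathbb N_0$ with $P(T>a)>0$ and
$$P(T\le a+\Theta\mid T>a)\le\Theta/\gamma .$$
Otherwise we would have $ET\le\Theta\sum_{j\ge0}P(T>j\Theta)<\gamma$. Condition on $\{T>a\}$ and restart the clock and the observations at $a$. The delay bound $J$ still holds, and now $P(T\le\Theta)\le\Theta/\gamma$.

Replace $T$ by its minimum with the times $\inf\{t:L^n_t\ge\gamma e^{\sqrt D}\}$, over all integer scenarios $n$ with finite coordinates at most $\Theta$. Their number is polynomial in $D$. The new rule still has delay at most $J$, and for large $\gamma$,
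$$P(T\le\Theta)\le(\Theta+1)/\gamma .\tag{9}$$

Let $M_t$ be a right-continuous version of $P(T\le\Theta\mid\mathcal F_t)$. Define the increasing family of events
$$U_t=\Big\{\sup_{u\le t}M_u>e^{\sqrt D}/\gamma\Big\}\cup\Big\{\sup_{u\le t}\max_i|\xi^i_u|/\mu_i>r\Big\}\in\mathcal F_t .$$
By (9), Doob's inequality and Gaussian tail bounds, $P(U_\Theta)$ is negligible.

**Step 2: disjoint events.** A *cell* $\alpha$ consists of a chain in $\mathcal C$ and points $a_1<\dots<a_m$ of $(H+\lceil5r\rceil)\mathbb N_0$ with
$$a_1\le\Theta-2D,\qquad a_m\le a_1+D-2g .$$
For each chain, the number of cells is
$$(1+o(1))\frac{\Theta D^{m-1}}{(m-1)!\,H^m}.\tag{10}$$
Let $\mathcal S_\alpha$ be the corresponding set of scenarios in Lemma 5, and put $t_\alpha=a_m+H$.

Set $\hat s_i=T-\xi^i_T/\mu_i$. Let $G_\alpha\in\mathcal F_T$ be the event on which:

- $t_\alpha+5r<T\le\Theta$;
- $\hat s_i\in[a_j-2r,\,a_j+H+2r]$ for all $j$ and all $i\in A_j\setminus A_{j-1}$;
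- $\hat s_i\ge T-2r$ for all $i\notin A_m$.

On $G_\alpha$ we have $A_m=\{i:\hat s_i<T-2r\}$. The enlarged blocks belonging to distinct grid points are disjoint. Hence $T$ and $\hat s$ determine $\alpha$, and the events $G_\alpha$ are pairwise disjoint.

We claim that, for $s\in\mathcal S_\alpha$,
$$P_s(G_\alpha^c\mid\mathcal F_\nu)\text{ is negligible on }U_\nu^c.\tag{11}$$
First, $P_s(T>\nu+D+g\mid\mathcal F_\nu)$ is negligible, by (6) and the modification in Step 1.

Second, let $t_0=\nu+D-g$. A change of measure gives
$$P_s(T\le t_0\mid\mathcal F_\nu)\le\gamma e^{-Ig/2}M_\nu+P_s\big(\log L^s_{t_0}>\log\gamma-Ig/2\mid\mathcal F_\nu\big).$$
On $U_\nu^c$, the first term is at most $e^{\sqrt D-Ig/2}$. The second is negligible, because $\log L^s_{t_0}$ is conditionally Gaussian with mean at most $\log\gamma-Ig+m\bar IH$ and variance $O(D)$.

Third, on $U_\nu^c$ we have $|w^i_\nu|\le\mu_ir$. So, except with negligible conditional probability, $|w^i_t|\le2\mu_ir$ for all $i$ and all $t\in[\nu,\Theta]$.

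Finally, $\hat s_i=s_i\wedge T-w^i_T/\mu_i$, while $t_\alpha+5r<t_0$ and $\nu+D+g\le\Theta$. The three estimates therefore imply (11).

**Step 3: a functional for each cell.** Define
$$Y_\alpha=P(G_\alpha\mid\mathcal F_{t_\alpha})+\gamma^{-2}+e^{c_0-IJ}\sum_n1_{U_{\nu(n)}}L^n_{t_\alpha},$$
where $n$ runs over the integer scenarios in $\mathcal S_\alpha$. We claim that, uniformly in $\alpha$ and $s\in\mathcal S_\alpha$,
$$E_s[\log Y_\alpha\mid\mathcal F_\nu]\ge I(t_\alpha-\nu)-IJ-o(1).\tag{12}$$
On $U_\nu$, keep only the term $n=\lceil s\rceil$ and use (3) and (4).

On $U_\nu^c$, put $T'=(T\wedge\Theta)\vee t_\alpha$. Apply (5) to $1_{G_\alpha}+\gamma^{-2}$ between the times $t_\alpha$ and $T'$. Since $A_m$ is critical,
$$\log Y_\alpha\ge-2\log\gamma\;P_s(G_\alpha^c\mid\mathcal F_{t_\alpha})-I\,E_s[T'-t_\alpha\mid\mathcal F_{t_\alpha}].$$
Because $T'=T$ on $G_\alpha$ and $0\le t_\alpha-\nu\le D$,
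$$T'-t_\alpha\le(T-\nu)^+-(t_\alpha-\nu)+D\,1_{G_\alpha^c}.$$
Conditioning on $\mathcal F_\nu$ and using (11) proves (12).

**Step 4: summation.** By (12), Lemma 5 applies to $e^{IJ+o(1)}Y_\alpha$. Summing over cells with (10),
$$\sum_\alpha EY_\alpha\ge e^{-IJ}\,\Theta D^{m-1}(K-o(1)).$$
In the other direction, $E[1_{U_{\nu(n)}}L^n_{t_\alpha}]=P(U_{\nu(n)})$ is negligible, and the number of pairs $(\alpha,n)$ is polynomial in $D$. Disjointness of the $G_\alpha$ and (9) give
$$\sum_\alpha EY_\alpha\le(\Theta+2)/\gamma+o(1)\,e^{-IJ}.$$
Hence $e^{IJ}\ge\gamma D^{m-1}(K-o(1))$, uniformly in $T$. This completes the proof of (7). ∎

## 5. Proof of Theorem 1(b)

For the lower bounds, we use only the scenarios in which all channels of $B\setminus A$ change at a common time $u\in[0,H]$. When $|B\setminus A|=1$, these are all the scenarios in $\mathcal S_H(A,B)$.

**The case $A=\emptyset$.** The component of $X$ orthogonal to $\theta_B$ is independent of $\theta_B\cdot X$, and its law does not depend on $u$. By Jensen's inequality, averaging an admissible $Y$ over that component gives an admissible functional for the one-channel problem with drift $|\theta_B|=\sqrt{2I}$.

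Thus $\kappa(\emptyset,B)$ is at least the one-channel constant. If $|B|=1$ the two are equal, since a one-channel functional can be applied to $\theta_B\cdot X/|\theta_B|$. Comparing (7) for $N=1$ with (1) shows that this constant is $I/e$.

**The case $A\ne\emptyset$.** Put $\Delta=I_{B\setminus A}$. Write $P_u$ for the law with common change time $u$, and $L^{(u)}$ for its density on $\mathcal F_H$. Both $A$ and $B$ are critical, so $E_u\log L^{(u)}=IH$.

Under $P_u$, the process $v\mapsto\log(L^{(u+v)}/L^{(u)})$ has the law of $\sqrt{2\Delta}\,\beta_v-\Delta|v|$, where $\beta$ is a two-sided standard Brownian motion. Hence $S=\Delta\int_0^HL^{(v)}dv$ satisfies $ES=\Delta H$ and
$$E_u\log S=IH+\phi(u,H-u),\qquad \phi(x,y):=E\log\Big(\Delta\int_{-x}^ye^{\sqrt{2\Delta}\beta_v-\Delta|v|}dv\Big).$$

Dufresne's identity [3] states that $\int_0^\infty e^{2(\beta_t-t)}dt$ has the law of $1/(2\eta)$, where $\eta$ is standard exponential. Rescale time, and let $\eta_1,\eta_2$ be independent copies of $\eta$. As $x,y\uparrow\infty$,
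$$\phi(x,y)\uparrow E\log\Big(\frac1{\eta_1}+\frac1{\eta_2}\Big)=E\log(\eta_1+\eta_2)-2E\log\eta_1=1+\gamma_{\rm E}.$$

The mixture $\bar P=H^{-1}\int_0^HP_u\,du$ has density $S/(\Delta H)$. For admissible $Y$, Jensen's inequality gives
$$-1-\gamma_{\rm E}\le\bar E\log(Y/S)\le\log\frac{EY}{\Delta H}.$$
This is the stated lower bound.

If $|B\setminus A|=1$, then for each fixed $\ell>0$ the functional
$$Y=e^{-\phi(\ell,\ell)}S+e^{\Delta\ell}\big(L^{(0)}+L^{(H)}\big)$$
is admissible. The first term covers $u\in[\ell,H-\ell]$. The other terms cover the two ends, because $E_u\log L^{(v)}=IH-\Delta|u-v|$. Thus $\kappa\le\Delta e^{-\phi(\ell,\ell)}$, and letting $\ell\to\infty$ gives equality. Theorem 1 is proved. ∎

## 6. The N-CUSUM rule

Put $\iota_i=\mu_i^2/2$ and $\iota=\mu_*^2/2$. We first record two bounds that hold in every model. They are essentially those of [13, §3.1].

With no change, Itô's formula and $\psi'(0)=0$ show that $\psi(y^i_t)-\iota_it$, stopped at $T^i$, is a martingale. Hence
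$$ET^i=\frac{\psi(h_i)}{\iota_i},\qquad P(T^i\le t)\le\frac{\iota_it}{\psi(h_i)},\qquad\frac1{ET_\hbar}\le\sum_i\frac{\iota_i}{\psi(h_i)}.\tag{13}$$
The last inequality follows by taking expectations in $\sum_i\psi(y^i_{T_\hbar})/\psi(h_i)\ge1$.

After $s_i$, the process $\psi(-y^i_t)$ has drift
$$(1-e^{-y^i_t})(\mu_i\mu_i'-\iota_i)+\iota_ie^{-y^i_t}\ge\iota_i .$$
Optional stopping, applied to a channel with $s_i=\nu$, gives
$$J(T_\hbar)\le\max_i\psi(-h_i)/\iota_i .\tag{14}$$

**Proof of Theorem 2.** For $i\in A$, Cauchy–Schwarz gives
$$\mu_i^2\le\Sigma_{ii}\,\mu_A^\top\Sigma^{-1}\mu_A=2I_A ,$$
with equality exactly when $\mu_A$ is $\mu_i$ times the $i$th column of $\Sigma$. So $I_A\ge\iota$.

If $I_A=\iota$, then every channel of $A$ is weakest and $\Sigma_{ij}=1_{\{j\in A\}}$ for $i\in A$. Nonsingularity then forces $A=\{i\}$, with channel $i$ uncorrelated with all others. Conversely, every such singleton has $I_A=\iota$.

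Thus $I>\iota$ if $k_0=0$. If $k_0\ge1$, then $I=\iota$, $m=1$ and $K=k_0\iota/e$, which gives the stated expansion of $J^*$.

It remains to bound $J(T_\hbar)$ from below. Assume $ET_\hbar\ge\gamma$, so that $\psi(h_i)\ge\iota_i\gamma$ for all $i$. Let channel 1 be weakest, and take $s=(0,\infty,\dots,\infty)$ and $t=\gamma^{1/4}$. Under $P_s$, each $T^i$ with $i\ne1$ has its no-change law. By (13),
$$J(T_\hbar)\ge E_s[T^1\wedge t]-Nt^2/\gamma .$$

Let $\bar T\le T^1$ be the CUSUM of channel 1 with threshold $\bar h=\min(h_1,2\log\gamma)$. The drift computation above holds with equality here, so $E_s\bar T=\psi(-\bar h)/\iota$. Also $E_s\bar T^2=O(\log^2\gamma)$, since $\bar T$ is at most the time at which $u^1$ first reaches $\bar h$. Hence $E_s(\bar T-t)^+\to0$, and
$$J(T_\hbar)\ge\psi(-\bar h)/\iota-o(1).\tag{15}$$
For large $\gamma$ we have $\bar h\ge\log(\iota\gamma)$, so (15) and Theorem 1 prove (b). For balanced thresholds, (14) and (15) give
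$$J(T_\hbar)=\iota^{-1}\big(\log(k\iota\gamma)-1\big)+o(1),$$
which proves (a). ∎

**Proof of Theorem 3.** The lower bound is Theorem 2(a) for the independent model, where $k_0=k$.

For the upper bound, define $d>0$ and the thresholds $h_i>0$ by
$$\psi(-h_i)=\iota_id\quad(1\le i\le N),\qquad\sum_i\frac{\iota_i}{\psi(h_i)}=\frac1\gamma .$$
By monotonicity these equations have a unique solution. By (13) and (14), $ET_\hbar\ge\gamma$ and $J(T_\hbar)\le d$ in every model.

As $\gamma\to\infty$, we have $h_i=\iota_id+1+o(1)$. The weakest channels dominate the sum, so $k\iota e^{-\iota d-1}\sim1/\gamma$. Hence $d=\iota^{-1}(\log(k\iota\gamma)-1)+o(1)$. ∎
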